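\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{Polynomial distortion of polytopal Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hilbert metric of an $n$-dimensional convex polytope with $m$ facets is shown to be bilipschitz to Euclidean $n$-space with distortion at most $m^{c(n)}$, whatever the shape of the polytope. The distortion is always at least of order $m^{1/(n-1)}$. For polygons its exact order is $m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real vector space of dimension $n\geq2$ and let
\[
P=\{x\in V: f_1(x)\geq0,\ldots,f_m(x)\geq0\}
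\]
be a compact convex $n$-dimensional polytope with $m$ facets, the $f_i$ being affine. Put $t_i:=\log f_i$. The Hilbert metric on $\inte P$, usually defined through cross ratios, is given by Birkhoff's formula (see \cite{survey})
\begin{equation}\label{eq_birkhoff}
d(x,y)=\frac12\Big(\max_i\big(t_i(x)-t_i(y)\big)-\min_i\big(t_i(x)-t_i(y)\big)\Big).
\end{equation}
It is complete, and straight segments are geodesics.

Colbois, Vernicos and Verovic \cite{cvv} proved that for $n=2$ this metric is bilipschitz to the Euclidean plane. The case of arbitrary dimension is due independently to Bernig \cite{bernig}, who used the map $x\mapsto\sum_i\log f_i(x)\,df_i$, and to Vernicos \cite{vernicos}, who used the barycentric subdivision. By a theorem of Colbois and Verovic \cite{cv}, no other convex body has this property. Vernicos and Walsh \cite{vw} showed that the asymptotic volume of $(\inte P,d)$ is proportional to the number of flags of $P$, so the bilipschitz constant cannot depend on $n$ alone.

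The constants in \cite{bernig,cvv,vernicos} depend on the shape of $P$. It is natural to ask whether they can be kept bounded when $P$ degenerates with $m$ fixed, and how they grow with $m$. We know of no earlier upper bound in terms of $n$ and $m$. Let the \emph{distortion} $D(P)$ be the infimum of the numbers $D$ for which there is a bijection $\Phi$ from $\inte P$ onto some $n$-dimensional normed space with
\begin{equation}\label{eq_distortion}
d(x,y)\leq\|\Phi(x)-\Phi(y)\|\leq D\,d(x,y),\qquad x,y\in\inte P.
\end{equation}

\begin{Theorem}\label{thm_main}
There is a constant $c(n)$ such that every $n$-dimensional polytope $P$ with $m$ facets satisfies
\[
\Big(\frac m{2n}\Big)^{1/(n-1)}-1\;\leq\; D(P)\;\leq\; m^{c(n)}.
\]
The upper bound is achieved by a map onto Euclidean space.
\end{Theorem}

Thus, in a fixed dimension, the number of facets determines the distortion up to a power. In particular, a family of polytopal Hilbert geometries is uniformly bilipschitz to $\R^n$ if and only if the number of facets is bounded.

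\begin{Theorem}\label{thm_linear}
\begin{enumerate}
\item There is a universal constant $C$ such that $m/4\leq D(P)\leq Cm$ for every convex $m$-gon $P$.
\item For all $m>n\geq2$ there is an $n$-dimensional polytope with $m$ facets and $D(P)\geq(m-1)/(9n)$.
\end{enumerate}
\end{Theorem}

We expect that $D(P)\leq C(n)m$ in all dimensions, which would be optimal by ii). We have not been able to prove this for $n\geq3$, and the exponent $c(n)$ given by our proof is large. Our map is not the one of \cite{bernig}, and it is not smooth.

The proof of the upper bound cuts $\inte P$ into convex cells along hyperplanes $t_i=\mathrm{const}$. Away from a few clusters, the metric is nearly a product, and the cells are handled by induction on their dimension. The clusters may be nested to any depth. We prevent the errors from accumulating by making the map of each level a similarity on the part that contains the deeper levels.

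Several tools are classical: Alexander's cone trick, cylindrical decompositions and general position arguments. Lemma \ref{lemma_split} is a quantitative form of the local product structure of tropical linear spaces \cite{speyer}. The lower bound in Theorem \ref{thm_main} refines the packing argument of \cite{cv}. The upper bound for polygons is deduced from theorems of Bonk--Lang \cite{bl} and Benoist--Hulin \cite{bh}.

\section{Parametrizations of cell complexes}

Let us fix some conventions. The letters $C,c$ denote constants depending only on $n$, and all cells have dimension at most $n$. Given a parameter $N\geq2$, a quantity is \emph{controlled} (by $N$) if it is at most $N^c$. We write $Y\approx Y'$ if there is a bilipschitz homeomorphism $Y\to Y'$ with controlled constant. We set $Q^k:=[-1,1]^k$. Recall that an arrangement of $N$ hyperplanes has a controlled number of cells.

A map has \emph{at most $N$ pieces} if its domain is a union of $N$ convex polytopes on each of which it is affine. It is \emph{tame} if it is bilipschitz, and its constant and number of pieces are controlled. Inverses and compositions of boundedly many tame maps are tame.

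A metric space is \emph{$L$-quasiconvex} if any two points are joined by a path of length at most $L$ times their distance. We shall often use \emph{pasting}: if a homeomorphism between $L$-quasiconvex spaces is $L$-bilipschitz on each member of a finite closed cover, then it is $L^2$-bilipschitz.

A \emph{complex} $W$ on a convex polytope $K$ is a finite partition of $K$ into relatively open convex polytopes, called cells, such that the closure of each cell is a union of cells. Write $\tau'<\tau$ if $\tau'\subset\partial\tau$. Let $|W|\subset\R^W$ be the union of the simplices spanned by basis vectors $e_{\tau_0},\ldots,e_{\tau_j}$ with $\tau_0<\cdots<\tau_j$. It carries the restriction of the Euclidean distance. A choice of points $b(\tau)\in\tau$ identifies $|W|$ with a barycentric subdivision of $K$, but the metric of $|W|$ is purely combinatorial.

A closed union of cells $A$ gives a subcomplex $|A|$ of $|W|$, and $|\bar\tau|$ is the cone over $|\partial\tau|$ with apex $e_\tau$. If $A$ is connected and has $N$ cells, then $|A|$ is $CN$-quasiconvex. Indeed, two points with intersecting supports can be joined through the normalization of their coordinatewise minimum, and other pairs are at distance at least $c$.

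\begin{Lemma}\label{lemma_lens}
Let $H_0(y):=1-\|y\|_\infty$ on $Q^{k-1}$, and let $H$ be an $N$-Lipschitz function with $H_0/N\leq H\leq NH_0$. Then $\{(y,h):0\leq h\leq H(y)\}\approx Q^k$. The map is tame if $H$ has at most $N$ pieces.
\end{Lemma}

\proof
The map $(y,h)\mapsto\big(y,\max\{h/N,\,H_0(y)-N(H(y)-h)\}\big)$ sends this set onto the pyramid $0\leq h\leq H_0(y)$.
\endproof

\begin{Lemma}\label{lemma_cone}
Let $Y$ be a metric space, identified by a homeomorphism with a polytope carrying a complex $W$. Let $\rho(\tau)>0$ be numbers with $1/N\leq\rho(\tau)/\rho(\tau')\leq N$ for $\tau'<\tau$. Suppose that each closed cell $\bar\tau$ contains at most $N$ cells and is $N$-bilipschitz to $\rho(\tau)Q^{\dim\tau}$. Then there is a homeomorphism $\Theta:Y\to|W|$ such that each $\rho(\tau)\Theta$ maps $\bar\tau$ onto $\rho(\tau)|\bar\tau|$ with controlled bilipschitz constant.

If $Y$ is a polyhedron, $\rho=1$, and the given parametrizations are tame, then $\Theta$ is tame on each closed cell.
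\end{Lemma}

\proof
We define $\Theta$ on the successive skeleta. Suppose it is defined on $\partial\tau$, and let $g:Q^j\to\bar\tau$ be the rescaled parametrization. The map $\Theta g:\partial Q^j\to|\partial\tau|$ has controlled bilipschitz constant. This follows by pasting if $j\geq2$ and is obvious if $j=1$. Put
\[
\Theta g(\lambda y):=(1-\lambda)e_\tau+\lambda\,\Theta g(y),\qquad y\in\partial Q^j,\ 0\leq\lambda\leq1.
\]
In both cones, the distance between the points with coordinates $(\lambda,y)$ and $(\lambda',y')$ is comparable to $|\lambda-\lambda'|+\min(\lambda,\lambda')|y-y'|$. Hence the extension has controlled constant. Coning does not increase the number of pieces, and there are at most $n$ steps.
\endproof

\begin{Lemma}\label{lemma_cube}
If $W$ is a complex with at most $N$ cells on a $k$-dimensional polytope $K$, then there is a tame homeomorphism $|W|\to Q^k$.
\end{Lemma}

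\proof
We use induction on $k$, the case $k\leq1$ being clear. Choose an affine projection $\pi$ of $K$ to $\R^{k-1}$ whose fibres, called vertical, are not parallel to any cell of dimension less than $k$. Take a controlled number of hyperplanes in $\R^{k-1}$ such that every $\pi(\bar\tau)$ is a union of cells of their arrangement. Let $W_1$ be the resulting complex on $\pi(K)$. The non-empty sets $\tau\cap\pi^{-1}(\omega)$, with $\tau\in W$ and $\omega\in W_1$, form a complex $W'$ with a controlled number of cells. Each of them projects onto $\omega$. Choosing its point $b$ above $b(\omega)$ makes $\pi$ simplicial on the barycentric subdivisions.

Let $A$ be $K$ or the closure of a $k$-cell of $W$. We claim that $|A|\subset|W'|$ admits a tame homeomorphism onto $Q^k$. Number the vertices in $A$ above $b(\omega)$ from bottom to top by $0,1,\ldots,H(\omega)$. Extend these numbers linearly over the simplices to functions $h$ on $|A|$ and $H$ on $|\pi A|\subset|W_1|$.

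A simplex on which $\pi$ is not injective has exactly one vertical edge, and $h$ increases along that edge. Therefore $h$ increases strictly along each vertical segment of $A$. The lowest point of such a segment lies in a face of $A$ consisting of lowest points, so $h=0$ there. In the same way $h=H\circ\pi$ at the highest point. It follows that $(\pi,h)$ is a homeomorphism
\[
|A|\to\{(y,h):y\in|\pi A|,\ 0\leq h\leq H(y)\}.
\]
On each simplex it is an injective affine map with controlled integer coefficients, so its bilipschitz constant there is controlled.

The function $H$ has controlled Lipschitz constant and vanishes on the boundary of $|\pi A|$. It is at least $1$ at all other vertices, so it is at least half the distance to the boundary. The claim now follows from the induction hypothesis for $|\pi A|$, Lemma \ref{lemma_lens} and pasting.

For the cells $\tau\in W$ of dimension less than $k$, the induction hypothesis directly gives a tame parametrization of $|\bar\tau|\subset|W'|$. Lemma \ref{lemma_cone} with $Y=|W'|$ and pasting give a tame homeomorphism $|W'|\to|W|$. The claim for $A=K$ finishes the proof.
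\endproof

The next lemma is the one that stops the accumulation of errors.

\begin{Lemma}\label{lemma_similarity}
Let $Q=Q^k$, and let $E_1,\ldots,E_p:Q\to Q$ be $N$-bilipschitz embeddings with at most $N$ pieces, whose images have distance at least $1/N$ from $\partial Q$. Let $1/N\leq\lambda\leq1/(4p)$. Then there are homeomorphisms $\psi,\psi_1,\ldots,\psi_p$ of $Q$ with controlled bilipschitz constants, equal to the identity on $\partial Q$, such that for each $j$
\[
\psi E_j(Q)\subset\tfrac12Q\quad\text{and}\quad\psi E_j\psi_j|_{\frac12Q}\text{ is a similarity of ratio }\lambda.
\]
\end{Lemma}

\proof
A \emph{move} is a map of $\R^k$ which replaces one coordinate $x_i$ by a function $a(x)$, where the Lipschitz constant of $a$ is controlled and $\partial a/\partial x_i\geq N^{-c}$. A move can be cut off as follows. Let $\delta=N^{-c}$. Let $u_\pm$ be the increasing homeomorphisms of $[-1,1]$ with two linear pieces and $u_+(-1+\delta)=1-\delta$, $u_-(1-\delta)=-1+\delta$. Let $\chi$ be a $1/\delta$-Lipschitz function of the other coordinates, with values in $[0,1]$, equal to $1$ on $(1-\delta)Q^{k-1}$ and to $0$ on $\partial Q^{k-1}$. Replacing $x_i$ by
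\[
\chi\cdot\operatorname{median}\big(u_-(x_i),a(x),u_+(x_i)\big)+(1-\chi)x_i
\]
defines a homeomorphism of $Q$ which fixes $\partial Q$ and has controlled constant. It agrees with the move whenever a point and its image lie in $(1-\delta)Q$. So it suffices to use boundedly many moves, keeping the relevant sets inside $(1-\delta)Q$.

Some piece of $E_j$ has volume at least $1/N$. Hence $E_j$ is affine on a ball $B_j$ of radius $c/N\leq1/4$ at distance at least $c/N$ from $\partial Q$. The image of $B_j$ contains a ball of radius $\epsilon_0=N^{-c}$. In the concentric balls of half this radius, choose points $z_j$ whose first coordinates differ pairwise by at least $\epsilon_0/(2p)$. Put $\epsilon:=\epsilon_0/(4np)$ and
\[
A_j(x):=(E_j|_{B_j})^{-1}(z_j+\epsilon O_jx),\qquad x\in\tfrac12Q.
\]
Here $O_j$ is the identity or a coordinate reflection, chosen so that the affine map $A_j$ preserves orientation.

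By Gaussian elimination with pivoting, the linear part of $A_j$ is a product of boundedly many linear moves. (An exchange of two coordinates with one sign change is a product of three shears, and its square changes two signs.) We contract $\frac12Q$ by a controlled factor, apply these moves, undo the contraction, and translate one coordinate at a time. This yields $\psi_j$ with $\psi_j=A_j$ on $\frac12Q$.

To construct $\psi$, first contract $\bigcup_jE_j(Q)$ by the factor $\frac14$. The sets $E_j\psi_j(\frac12Q)$ become cubes $K_j$ of side $\epsilon/4$, whose projections to the first axis are separated by gaps of length at least $\epsilon/4$. Apply to $x_1$ an increasing piecewise linear map which fixes $\pm\frac12$ and sends these projections affinely to evenly spaced intervals of length $\lambda$. Let $(\chi_j)$ be a Lipschitz partition of unity on $\R$ with $\chi_j=1$ on the $j$th of the new intervals. For $i\geq2$ replace $x_i$ by $\sum_j\chi_j(x_1)\varphi_{ij}(x_i)$, where $\varphi_{ij}$ is increasing, piecewise linear, fixes $\pm\frac12$, and sends the $i$th projection of $K_j$ affinely onto $[-\lambda/2,\lambda/2]$. With controlled slopes, these are $k$ moves which preserve $\frac12Q$ and expand each $K_j$ homothetically to a cube of side $\lambda$.
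\endproof

\section{Boxes}

Set $f_0:=1$, $t_0:=0$, and
\[
d_\infty(x,y):=\max_i|t_i(x)-t_i(y)|,\qquad\|v\|_x:=\max_i|df_i(v)|/f_i(x).
\]
Since $P$ is bounded, the maximum in \eqref{eq_birkhoff} is non-negative and the minimum is non-positive. Hence $d\leq d_\infty\leq2d$. In this section and the next we use $d_\infty$. Each $t_i$ is monotone along segments, so convex sets are $m$-quasiconvex. If $d_\infty(x,y)\leq s$, then $\|\cdot\|_y\leq e^s\|\cdot\|_x$.

If $(df_j)_{j\in J}$ is a basis of $V^*$, put $J_0:=J\cup\{0\}$ and write
\[
f_i=\sum_{j\in J_0}a^J_{ij}f_j,\qquad0\leq i\leq m.
\]
Let $S\subset\R$ be the set of all sums of at most $2n+2$ numbers $\pm\log|a^J_{ij}|$, taken over all $J,i,j$ with $a^J_{ij}\neq0$. Then $0\in S=-S$ and $|S|\leq m^c$. Our estimates will depend on the size of $S$, but not on its position.

\begin{Lemma}\label{lemma_split}
Let $x\in\inte P$ and $\nu\geq\log(n+1)$. There are a basis $J$ and a partition of $\{0,\ldots,m\}$ into classes, each meeting $J_0$, such that
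\begin{enumerate}
\item $\dist(t_i(x)-t_l(x),S)\leq(2n+2)\nu$ if $i$ and $l$ are in the same class;
\item $|a^J_{ij}|f_j(x)<e^{-\nu}f_i(x)$ if $i$ and $j\in J_0$ are in different classes.
\end{enumerate}
\end{Lemma}

\proof
Choose $J$ maximizing $|\det(df_j/f_j(x))_{j\in J}|$, and put $\gamma_{ij}:=a^J_{ij}f_j(x)/f_i(x)$. By Cramer's rule $|\gamma_{ij}|\leq1$ for $j\in J$. Since $\sum_{j\in J_0}\gamma_{ij}=1$, we also have $|\gamma_{i0}|\leq n+1$.

Join $i$ to $j\in J_0$ if $|\gamma_{ij}|\geq e^{-\nu}$, and let the classes be the components of this graph. Every $i$ is joined to some $j$, and ii) is clear. Along an edge, $t_i(x)-t_j(x)$ is within $\nu$ of $\log|a^J_{ij}|$. A simple path alternates between $J_0$ and its complement, so it has at most $2n+2$ edges. This gives i).
\endproof

A \emph{wall} is a pair $(i,\alpha)$ with $1\leq i\leq m$ and $\alpha\in\R$. We think of it as the hyperplane $t_i=\alpha$, and call $i$ its index and $\alpha$ its value. A set of walls is \emph{$\mu$-generic} if, after adjoining $(0,0)$, any two distinct members $(i,\alpha),(l,\alpha')$ satisfy $\dist(\alpha-\alpha',S)\geq\mu$. Such sets can be built one wall at a time. Given $p$ walls, every interval of length $s$ contains a value $\alpha$ with
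\begin{equation}\label{eq_greedy}
\dist(\alpha-\alpha',S)\geq\frac s{4(p+1)|S|}\quad\text{for $\alpha'=0$ and all $p$ given values $\alpha'$},
\end{equation}
because the excluded set has measure at most $s/2$.

\begin{Lemma}\label{lemma_transversal}
There is $\mu_*=\mu_*(n)\geq4$ with the following property. Let $\mu\geq\mu_*$, and consider those walls $(i,\alpha)$ of a $\mu$-generic set for which $|t_i(x)-\alpha|\leq\mu/4$. Their indices are distinct and form a set $I$ with $|I|\leq n$. For all $w\in\R^I$ there is $v\in T_x\inte P$ with $dt_i(v)=w_i$ for $i\in I$ and $\|v\|_x\leq C\|w\|_\infty$.
\end{Lemma}

\proof
The indices are distinct because $0\in S$. Apply Lemma \ref{lemma_split} with $\nu=\mu/(8n+8)$. By i), the elements of $I\cup\{0\}$ lie in different classes, so $|I|\leq n$. For $i\in I$ define $v_i$ by $df_j(v_i)=f_j(x)$ if $j\in J$ is in the class of $i$, and $df_j(v_i)=0$ for the other $j\in J$. By ii), up to an error $(n+1)e^{-\nu}$, the number $dt_l(v_i)$ equals $1$ if $l$ is in the class of $i$ and $0$ otherwise. For large $\mu_*$ we get $\|v_i\|_x\leq2$, and the matrix $(dt_l(v_i))_{l,i\in I}$ is close to the identity.
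\endproof

Let $r\geq\mu\geq\mu_*$. An \emph{$(r,\mu)$-box} is a non-empty set
\[
\sigma=\{x\in\inte P:\alpha_i\leq t_i(x)\leq\beta_i,\ 1\leq i\leq m\},\qquad0\leq\beta_i-\alpha_i\leq r,
\]
whose set of walls $(i,\alpha_i),(i,\beta_i)$ is $\mu$-generic. Put
\[
I(\sigma):=\{i:\alpha_i=\beta_i\},\qquad T(\sigma):=S\cup\bigcup_{i\in I(\sigma)}(\alpha_i+S).
\]
By Lemma \ref{lemma_transversal}, $\sigma$ is a simple convex polytope of dimension $n-|I(\sigma)|$, and its faces are again $(r,\mu)$-boxes. Each vertex $v$ lies on exactly $n$ walls, and $|t_i(v)-\alpha|>\mu/4$ for every other wall $(i,\alpha)$ of $\sigma$.

Our aim is the following statement, which will be proved in Section \ref{sec_upper}.
\begin{itemize}
\item[(A$_k$)] Every $k$-dimensional $(r,\mu)$-box is bilipschitz to $rQ^k$ with a constant controlled by $mr/\mu$.
\end{itemize}

\begin{Lemma}\label{lemma_faces}
Let $F$ be a face and $F'$ a facet of an $(r,\mu)$-box. If $y\in F$ and $\dist(y,F')\leq\mu/4$, then $F\cap F'\neq\emptyset$ and $\dist(y,F\cap F')\leq C\dist(y,F')$.
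\end{Lemma}

\proof
Let $(l,\alpha)$ be the wall defining $F'$. Let $z$ minimize $|t_l(z)-\alpha|+d_\infty(y,z)/C_1$ on $F$. Comparison with $y$ shows that the minimum is at most $\dist(y,F')$. Suppose that $t_l(z)\neq\alpha$. Lemma \ref{lemma_transversal} gives a vector of norm at most $C$, parallel to all walls through $z$, along which $|t_l-\alpha|$ decreases with unit speed. For $C_1=2C$ this contradicts minimality. Hence $z\in F\cap F'$ and $d_\infty(y,z)\leq C_1\dist(y,F')$.
\endproof

\begin{Lemma}\label{lemma_small}
Every $k$-dimensional $(r,\mu)$-box $\sigma$ is bilipschitz to $rQ^k$ with a constant controlled by $mr$.
\end{Lemma}

\proof
For $i\notin I(\sigma)$ and $s=0,\ldots,\lfloor r\rfloor$, add a new wall $(i,\alpha_i+s+\theta_{is})$, where the $\theta_{is}$ are independent and uniform in $[0,1]$. We claim that, for some small $\delta$ with $1/\delta$ controlled and some choice of the $\theta_{is}$, no $y\in\sigma$ satisfies $|t_i(y)-\alpha|\leq\delta$ for $n+1$ different walls, old or new.

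Consider $n+1$ walls $(i_a,\xi_a)$. Fix a non-trivial relation $\sum_a\lambda_adf_{i_a}=0$, depending only on the indices, so that $\sum_a\lambda_af_{i_a}$ is a constant $\lambda$. Suppose that $y$ is $\delta$-close to all these walls. Evaluate the relation on a vector $v$ with $\|v\|_y\leq C$ and $dt_{i_a}(v)=\operatorname{sign}\lambda_a$ for the old walls (Lemma \ref{lemma_transversal}). We find a new wall $(i_b,\xi_b)$ with $|\lambda_a|e^{\xi_a}\leq C|\lambda_b|e^{\xi_b}$ for all $a$. In particular $\lambda_b\neq0$, and
\[
\Big|\sum_a\lambda_ae^{\xi_a}-\lambda\Big|\leq C\delta|\lambda_b|e^{\xi_b}.
\]
When the other values are fixed, this confines $\xi_b$ to an interval of length $C\delta$. The number of tuples is controlled, and the claim follows from a union bound.

The walls cut $\sigma$ into a complex with a controlled number of cells, each of diameter at most $2$. A vertex lies on $n$ walls, so it is at least $\delta$ away in value from every wall not containing it. Let $b$ be the average of the vertices of a cell $\tau$. Each wall not containing $\tau$ misses one of these vertices, and has all of them in one of its closed half-spaces. So, within its affine hull, $\bar\tau$ lies between two $\|\cdot\|_b$-balls centred at $b$, of radii $(mr)^{-c}$ and $C$. On $\bar\tau$ the metric $d_\infty$ is comparable to this norm, and a radial map gives $\bar\tau\approx Q^{\dim\tau}$. Now use Lemmas \ref{lemma_cone} and \ref{lemma_cube} and pasting.
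\endproof

\begin{Lemma}\label{lemma_product}
There is $C_0=C_0(n)$ with the following property. Assume (A$_j$) for all $j<k$. Let $\sigma$ be a $k$-dimensional $(r,\mu)$-box with $r\geq m$. Suppose that $\dist(t_l(x),T(\sigma))>C_0r$ for some $x\in\sigma$ and some $l$. Then $\sigma$ satisfies the conclusion of (A$_k$).
\end{Lemma}

\proof
Apply Lemma \ref{lemma_split} at $x$ with $\nu=C_0r/(2n+2)$. The class $A$ of $l$ contains no element of $I(\sigma)\cup\{0\}$. Let $B$ be its complement. The coordinates $f_j$, $j\in J$, identify $V$ with a product $V_A\times V_B$, where $a:=\dim V_A\geq1$.

Let $f_i'$ be the sum of those terms $a^J_{ij}f_j$ for which $j$ is in the same part, $A$ or $B$, as $i$. Then $f_i'$ is a \emph{linear} function on $V_A$ if $i\in A$, and an affine function on $V_B$ if $i\in B$. Thus
\[
\sigma':=\{e^{\alpha_i}\leq f_i'\leq e^{\beta_i},\ 1\leq i\leq m\}=\sigma_A\times\sigma_B.
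\]
This polytope is compact, since $f_j'=f_j$ for $j\in J$. We give it the metric $d_\infty'$ defined by the functions $t_i':=\log f_i'$, which is a product metric.

\emph{Step 1: there is a $2m$-bilipschitz map $g:\sigma\to\sigma'$ taking faces to faces.} We use the fixed norm $\|\cdot\|_x$. The constants in $O(r)$ do not depend on $C_0$. The value at $x$ and the differential of $(f_i-f_i')/f_i(x)$ are at most $(n+1)e^{-\nu}$. On $\sigma$, the ratios $f_i/f_i(x)$ and $\|\cdot\|_y/\|\cdot\|_x$ lie in $[e^{-r},e^r]$, and $\|y-x\|_x\leq e^r$.

A vertex $v$ of $\sigma$ solves $n$ equations $f_i/f_i(x)=\mathrm{const}$. By Lemma \ref{lemma_transversal}, the inverse of this system has norm at most $e^{O(r)}$. The remaining inequalities hold at $v$ with a margin of at least $e^{-O(r)}$. For large $C_0$, the perturbed system therefore has a unique solution $v'$, it satisfies $\|v'-v\|_x\leq e^{O(r)-\nu}$, and the remaining inequalities are strict at $v'$. So $v'$ is a simple vertex of $\sigma'$, and its $k$ neighbours are the points $w'$ with $w$ adjacent to $v$. As the graph of $\sigma'$ is connected, $v\mapsto v'$ induces an isomorphism of the face lattices.

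Let $g$ be the simplicial map between the barycentric subdivisions defined by the averages of the vertices of the faces. There are at most $(2m)^n\leq e^{O(r)}$ vertices. Hence the barycentre of a face of $\sigma$ has distance at least $e^{-O(r)}$ from the affine hull of each of its facets. It follows that $g-\mathrm{id}$ and its differential on each simplex have norm at most $e^{O(r)-\nu}$. For large $C_0$, the map $g$ changes the length of tangent vectors by a factor of at most $2$. Both spaces are $m$-quasiconvex, which proves Step 1.

The equations with index in $I(\sigma)$ concern only $V_B$, so $\dim\sigma_A=a$ and $\dim\sigma_B=k-a$. The polytope $\sigma_B$ and all proper faces of $\sigma_A$ are isometric to faces of $\sigma'$ of dimension less than $k$. By Step 1 and the assumption, each of them is $\approx$ a cube of size $r$. It remains to treat $\sigma_A$.

\emph{Step 2: $\sigma_A\approx rQ^a$.} If $a=1$, then $\sigma_A$ is isometric to an interval of length between $\mu/(8m)$ and $r$. Let $a\geq2$, and let $\Gamma$ be the union of the facets $t_i'=\beta_i$ of $\sigma_A$. A ray from the origin of $V_A$ which meets $\sigma_A$ does so in a segment
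\[
\{e^{-h}y:0\leq h\leq H(y)\},\qquad y\in\Gamma,\quad H(y):=\min_{i\in A}\big(t_i'(y)-\alpha_i\big).
\]
By linearity, $t_i'(e^{-h}y)=t_i'(y)-h$. So $(y,h)\mapsto e^{-h}y$ is $C$-bilipschitz. Its inverse is given by $h=\min_{i\in A}(\beta_i-t_i')$. In particular $\Gamma$ is a Lipschitz retract of $\sigma_A$, hence $Cm$-quasiconvex.

Central projection to the hyperplane $f_l'=1$ turns the faces of $\Gamma$ into a complex on a convex polytope of dimension $a-1$. Lemmas \ref{lemma_cone} and \ref{lemma_cube} and pasting give $\Gamma\approx rQ^{a-1}$.

A ray meets the interior of $\sigma_A$ exactly when $H>0$, so $\partial\Gamma=\{H=0\}$. As $H$ is $1$-Lipschitz, $H\leq\dist(\cdot,\partial\Gamma)$. For the converse, let $y$ lie in a facet $F\subset\Gamma$. The point $e^{-H(y)}y$ lies in a facet $F'$ of the form $t_i'=\alpha_i$, and $F\cap F'\subset\partial\Gamma$. If $H(y)\leq\mu/(8m)$, we apply Lemma \ref{lemma_faces} to the face $g^{-1}(\sigma_A\times\{\text{vertex}\})$ of $\sigma$ and get $\dist(y,\partial\Gamma)\leq Cm^2H(y)$. Otherwise $\dist(y,\partial\Gamma)\leq r\leq(8mr/\mu)H(y)$. After rescaling by $r$, Lemma \ref{lemma_lens} gives $\sigma_A\approx rQ^a$.
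\endproof

\section{The upper bound}\label{sec_upper}

\begin{Proposition}\label{prop_boxes}
(A$_k$) holds for $k=0,\ldots,n$.
\end{Proposition}

\proof
The case $k=0$ is trivial. Let $k\geq1$, and assume (A$_j$) for $j<k$. Let $\sigma$ be a $k$-dimensional $(r,\mu)$-box, and put $I:=I(\sigma)$, $T:=T(\sigma)$, $Q:=Q^k$. The word controlled refers to $N:=mr/\mu$.

Let $M$ be a power of $m$ whose exponent, depending only on $n$, is large. Define
\[
r_0:=r,\quad\mu_0:=\mu,\qquad r_{\ell+1}:=\mu_\ell/M,\quad\mu_{\ell+1}:=r_{\ell+1}/M.
\]
Let $q$ be the first index with $\mu_q\leq N^{c_1}$, where $c_1=c_1(n)$ will be fixed below. If $q=0$, then $r$ is controlled and Lemma \ref{lemma_small} applies. So let $q\geq1$. We have no bound on $q$, and all the following estimates are independent of it.

\emph{Step 1: a tree of boxes.} Let $\mathcal C_0$ be the set of walls of $\sigma$, and put $U_{i,0}:=[\alpha_i,\beta_i]$. For $1\leq\ell\leq q$ put $\eta_\ell:=r_\ell/(4|T|)$. For every $i\notin I$ and $\theta\in T$, choose two walls $(i,\theta^-),(i,\theta^+)$ with
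\[
\theta-\theta^-,\ \theta^+-\theta\in[\eta_\ell,2\eta_\ell].
\]
These walls form the set $\mathcal C_\ell$. Their number does not depend on $M$. So, for large $M$, \eqref{eq_greedy} allows us to make $\mathcal C_0\cup\mathcal C_{\ell-2}\cup\mathcal C_{\ell-1}\cup\mathcal C_\ell$ a $\mu_\ell$-generic set. (Sets that have not been defined are taken to be empty.)

Let $U_{i,\ell}$ be the union of the intervals $[\theta^-,\theta^+]$ chosen for $i$. Its components have length at most $r_\ell$. For $\ell\geq1$, the set $U_{i,\ell+1}$ lies in the interior of $U_{i,\ell}$. Moreover $U_{i,1}$ avoids $\alpha_i$ and $\beta_i$, which are at distance at least $\mu$ from $T$.

A \emph{box of level $\ell$} is a non-empty subset of $\sigma$ obtained by requiring each $t_i$, $i\notin I$, to lie in a given component of $U_{i,\ell}$. The boxes of level $\ell$ are pairwise disjoint $k$-dimensional $(r_\ell,\mu_\ell)$-boxes. For $\ell\geq1$, each of them lies in the relative interior of a box of level $\ell-1$, of which it is called a \emph{child}. They are unions of cells of an arrangement of $2m|T|$ hyperplanes, so there are at most $p:=(2m|T|+1)^n$ of them. We take $M\geq4p$.

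The \emph{block} $B_\tau$ of a box $\tau$ in this tree is $\tau$ with the relative interiors of its children removed. If $\tau$ has level $\ell<q$, then
\begin{equation}\label{eq_far}
\max_{i\notin I}\dist(t_i(x),T)\geq\eta_{\ell+1}\qquad\text{for all }x\in B_\tau.
\end{equation}

\emph{Step 2: a complex on $\sigma$.} For $0\leq\ell<q$ put $s_\ell:=\eta_{\ell+1}/(2C_0)$. Choose a set $\mathcal F_\ell$ of walls, of controlled size, whose values cut each component of each $U_{i,\ell}$, $i\notin I$, into intervals of length at most $s_\ell$. We choose them by \eqref{eq_greedy} in consecutive intervals of length $s_\ell/2$. In doing so we take into account $\mathcal C_0$, $\mathcal C_{\ell-1},\ldots,\mathcal C_{\ell+2}$, $\mathcal F_{\ell-1}$ and the walls of $\mathcal F_\ell$ already chosen. Put
\[
\mathcal W_\ell:=\mathcal C_0\cup\mathcal C_\ell\cup\mathcal C_{\ell+1}\cup\mathcal F_\ell\qquad(0\leq\ell<q).
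\]
There is a controlled $L$, independent of $\ell$ and $c_1$, such that $s_\ell\geq r_\ell/L$ and $\mathcal W_{\ell-1}\cup\mathcal W_\ell$ is $(r_\ell/L)$-generic. Since $\mu_q>N^{c_1}/M^2$, we can fix $c_1$ so that $\mu_q/L\geq\max(m,\mu_*)$.

We define a complex $W$ on $\sigma$ by three rules.
\begin{itemize}
\item The boundary of a box of level $\ell$ is cut by $\mathcal W_{\ell-1}\cup\mathcal W_\ell$.
\item The interior of the block of a box of level $\ell<q$ is cut by $\mathcal W_\ell$.
\item The interior of a box of level $q$ is a single cell.
\end{itemize}
In each case we set $\rho:=r_\ell$, where $\ell$ is the level of that box. Incident cells have equal or consecutive levels, and each block contains a controlled number of cells.

Every closed cell is $\approx$ a cube of size $\rho$. The closed cells of dimension less than $k$ are $(r_\ell,r_\ell/L)$-boxes, and the induction hypothesis applies. The closed $k$-cells of level $\ell<q$ are $(s_\ell,r_\ell/L)$-boxes with the same sets $I$ and $T$ as $\sigma$. By \eqref{eq_far}, Lemma \ref{lemma_product} applies to them. For the boxes of level $q$ we use Lemma \ref{lemma_small}, since $r_q=M\mu_q$ is controlled. Let $\Theta:\sigma\to|W|$ be the map given by Lemma \ref{lemma_cone}.

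\emph{Step 3: the maps of the blocks.} For a box $\tau$ of level $\ell$, the cells of $W$ in $B_\tau$ and the interiors of the children of $\tau$ form a complex $W_\tau$ on $\tau$ with a controlled number of cells. Lemma \ref{lemma_cube} gives a tame homeomorphism $F_\tau:|W_\tau|\to Q$.

Let $\tau'$ be a child of $\tau$. The sphere $|\partial\tau'|$ is a subcomplex of both $|W_\tau|$ and $|W_{\tau'}|$, and $F_{\tau'}$ maps it onto $\partial Q$. In $|W_\tau|$, the closed cell $|\tau'|$ is the cone over this sphere. We cone off $F_{\tau'}^{-1}|_{\partial Q}$ and compose with $F_\tau$. This gives a tame embedding $E_{\tau'}:Q\to Q$ with
\[
E_{\tau'}(Q)=F_\tau(|\tau'|),\qquad E_{\tau'}F_{\tau'}=F_\tau\ \text{ on }|\partial\tau'|.
\]
The subcomplexes $|\tau'|$ and $|\partial\tau|$ are disjoint, so $E_{\tau'}(Q)$ has distance at least $N^{-c}$ from $\partial Q$.

Apply Lemma \ref{lemma_similarity} to the children of $\tau$, with $\lambda=r_{\ell+1}/r_\ell\leq1/M$. We obtain homeomorphisms $\psi$ and $\psi_{\tau'}$. (If $\tau$ has no child, let $\psi$ be the identity.) Define
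\[
G_\tau:=\psi F_\tau\Theta:B_\tau\to Q,\qquad\Psi_{\tau'}:=\psi E_{\tau'}\psi_{\tau'}:Q\to\tfrac12Q.
\]
The sets $\Psi_{\tau'}(Q)$ are disjoint, and $G_\tau$ is a homeomorphism onto the complement of their interiors in $Q$. On $\partial\tau'$ we have $G_\tau=\Psi_{\tau'}G_{\tau'}$, because all the correcting homeomorphisms fix $\partial Q$. On $\frac12Q$, the map $\Psi_{\tau'}$ is a similarity of ratio $r_{\ell+1}/r_\ell$.

\emph{Step 4: gluing.} For a chain of children $\sigma=\tau_0\supset\tau_1\supset\cdots\supset\tau_\ell$, set
\[
\Phi:=r\,\Psi_{\tau_1}\circ\cdots\circ\Psi_{\tau_\ell}\circ G_{\tau_\ell}\qquad\text{on }B_{\tau_\ell}.
\]
By Step 3, these maps fit together to a homeomorphism $\Phi:\sigma\to rQ$.

Every $\Psi_{\tau_j}$ has its image in $\frac12Q$. Hence the factors $\Psi_{\tau_j}$ with $j<\ell$ are evaluated only on $\frac12Q$, where they are similarities. For $\ell\geq1$, the map $\Phi$ on $B_{\tau_\ell}$ is therefore $\Psi_{\tau_\ell}G_{\tau_\ell}$ followed by a similarity of ratio $r_{\ell-1}$. For $\ell=0$ it is $rG_\sigma$. In both cases $\Phi$ has a controlled bilipschitz constant on every closed cell of the block. Pasting finishes the proof.
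\endproof

\proof[Proof of the upper bound in Theorem \ref{thm_main}]
For large $R$, use \eqref{eq_greedy} to choose $\alpha_i\in[-2R,-R]$ and $\beta_i\in[R,2R]$ which define an $n$-dimensional $(4R,Rm^{-c})$-box. These boxes exhaust $\inte P$. By Proposition \ref{prop_boxes}, each of them has an $m^c$-bilipschitz embedding into $\R^n$, and we may assume that a fixed base point is sent to $0$. By the Arzel\`a--Ascoli theorem, a subsequence converges to an $m^c$-bilipschitz embedding of $\inte P$. Its image is closed by completeness and open by invariance of domain, so it is all of $\R^n$. Since $d\leq d_\infty\leq2d$, a rescaling gives \eqref{eq_distortion} with $D=m^{c(n)}$.
\endproof

\section{Lower bounds and polygons}

In this section we return to the metric $d$. The terms $O(1)$ may depend on $P$ and $\Phi$, but not on the parameters $R,s,s'$. Fix $o\in\inte P$, normalize $f_i(o)=1$, and choose a point $p_i$ in the relative interior of the facet $F_i:=P\cap\{f_i=0\}$. Put $x_i(s):=p_i+e^{-2s}(o-p_i)$ for $s\geq0$. Along this ray $t_i=-2s$, while the other $t_j$ stay bounded. By \eqref{eq_birkhoff},
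\[
d(o,x_i(s))=s+O(1),\qquad d(x_i(s),x_j(s'))=s+s'+O(1)\quad(i\neq j).
\]
Let $\Phi$ satisfy \eqref{eq_distortion} and $\Phi(o)=0$. For large $R$ choose $s_i$ such that $y_i:=\Phi(x_i(s_i))$ has norm $R$. Then $s_i\geq R/D-O(1)$.

\proof[Proof of the lower bound in Theorem \ref{thm_main}]
The balls of radius $R/D-O(1)$ around $y_1,\ldots,y_m$ are disjoint. They lie between the spheres of radii $R(1\pm1/D)$. Comparing volumes and letting $R\to\infty$, we obtain
\begin{equation}\label{eq_packing}
m\leq(D+1)^n-(D-1)^n\leq2n(D+1)^{n-1}.
\end{equation}
This is the claimed bound.
\endproof

\proof[Proof of Theorem \ref{thm_linear} ii)]
Start with a simplex with vertices $v_1,\ldots,v_{n+1}$. For $j=n+2,\ldots,m$, add a vertex $v_j$ just beyond the facet spanned by $v_{j-n},\ldots,v_{j-1}$. In the resulting simplicial polytope, $v_i$ and $v_j$ can be adjacent only if $|i-j|\leq n$. Its polar $P$ therefore has $F_i\cap F_j=\emptyset$ for $|i-j|>n$.

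The unit circle of a normed plane has length at most $8$. So $y_1$ and $y_m$ are joined by a path of length at most $4R$ in the sphere of radius $R$. Its preimage has length at most $4R$ and stays at distance at least $R/D$ from $o$. Cut the preimage into $\lceil8D\rceil$ arcs of length at most $R/(2D)$.

All $t_j$ are bounded above on $P$. By \eqref{eq_birkhoff}, each division point can therefore be labelled by an index $i$ with $t_i\leq-2R/D+O(1)$. The two ends can be labelled by $1$ and $m$. Along an arc, each $t_i$ varies by at most $R/D$. So if $i,j$ are consecutive labels, there is a point at which both $t_i$ and $t_j$ are at most $-R/D+O(1)$. For large $R$, compactness forces $F_i\cap F_j\neq\emptyset$, hence $|i-j|\leq n$. It follows that $m-1\leq n\lceil8D\rceil\leq9nD$.
\endproof

For polygons we use two known results.
\begin{itemize}
\item Every bounded convex domain in the plane carries a complete smooth Riemannian metric $g$, the Blaschke metric of Cheng and Yau \cite{cy}. Its curvature $K$ is non-positive \cite{calabi}. It is $\kappa$-bilipschitz to the Hilbert metric for a universal constant $\kappa$ \cite[Proposition 3.4]{bh}.
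\item A complete Riemannian surface homeomorphic to $\R^2$ with $K\leq0$ and $\omega:=\int|K|<\infty$ is $(1+\omega/2\pi)^{1/2}$-bilipschitz to the Euclidean plane. This is a special case of the main theorem of \cite{bl}.
\end{itemize}

\proof[Proof of Theorem \ref{thm_linear} i)]
For $n=2$, the first inequality in \eqref{eq_packing} reads $m\leq4D$.

For the upper bound, consider the polygon $o+(1-e^{-2R})(P-o)$. By \eqref{eq_birkhoff}, its boundary points have distance $R+O(1)$ from $o$. Its sides are geodesics, so its Hilbert perimeter is at most $2mR+O(1)$. It surrounds the $g$-ball $B_s$ with centre $o$ and radius $s=R/\kappa-O(1)$. Since $K\leq0$, the nearest point projection onto $B_s$ does not increase $g$-lengths, and it maps the boundary of the polygon onto $\partial B_s$. Thus the $g$-length $\ell(s)$ of $\partial B_s$ is at most $2\kappa^2ms+O(1)$.

The Gauss--Bonnet formula gives $\ell'(s)=2\pi+\int_{B_s}|K|$. Hence $2\pi+\omega\leq2\kappa^2m$, and
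\[
D(P)\leq\kappa^2\Big(1+\frac\omega{2\pi}\Big)\leq\frac{\kappa^4}\pi\,m.
\]
This completes the proof of Theorem \ref{thm_linear}.
\endproof

\end{document}
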